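\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{Approximating Continuous Dynamic Time Warping\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) and Continuous Dynamic Time Warping (CDTW) compare two curves by adding up distances along the best monotone alignment. Buchin, Nusser and Wong computed CDTW of time series in $\Oh(n^5)$ time, and asked for faster algorithms and for higher dimensions. Algorithms for both measures typically work through a parameter space of quadratic size.

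We show that almost all of this space can be ignored. For all fixed $\varepsilon,\delta>0$, we give a randomised algorithm that finds, in $\Oh(n^{1+\delta})$ time, an alignment whose average distance is within $\varepsilon$ times the diameter of the optimum. It applies to CDTW in any dimension and norm, and to DTW under any bounded cost function. Neither the curves nor the slope of the alignment are restricted.

This follows from a general theorem on dynamic programs. In a known layered graph with $N$ layers, polynomial width and unknown edge weights in $[0,1]$, the weight of an optimal path can be estimated to within $\varepsilon N$ by reading the weights of only $\Oh(N^\delta)$ layers, chosen non-adaptively.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two recordings of the same process seldom run at the same speed, so they have to be aligned before they can be compared. Dynamic Time Warping (DTW)~\cite{Vin68} chooses the monotone alignment of the vertices that minimises the sum of the distances. Continuous Dynamic Time Warping (CDTW)~\cite{Buc07} aligns all points of the two curves and integrates the distances. Divided by the total length of the curves, it is also called the average Fr\'echet distance. It depends neither on how the curves were sampled nor on a single worst point, and it has been used for map matching~\cite{BPSW05} and clustering~\cite{BBK20}.

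These measures are expensive to compute. Buchin, Nusser and Wong~\cite{BNW22} gave an exact $\Oh(n^5)$ time algorithm for CDTW in one dimension, as a first step towards algorithms that are fast and that work in higher dimensions. Even for DTW, an exact algorithm needs $n^{2-o(1)}$ time under SETH~\cite{ABW15,BK15}, so one turns to approximation. Two neighbouring measures, the edit distance and the Fr\'echet distance, can now be approximated well in almost linear time~\cite{AN20,HWZ26,OAI26}. For DTW on arbitrary inputs, the published strongly subquadratic algorithms that we know of lose a polynomial factor~\cite{Kus19}.

Time warping has a difficulty that the edit distance does not. In the edit distance, a long run of insertions has a fixed price, and moving the end of an alignment by one symbol changes its cost by at most one. In time warping, one vertex may be matched to a long stretch of the other curve, and the price depends on exactly which vertex it is. The steep parts of an alignment therefore matter, and an optimal alignment can be far from straight at every scale.

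In this work, we approximate DTW and CDTW in almost linear time. Let $\Delta$ be the diameter of the input. For all fixed $\varepsilon,\delta>0$, we find in $\Oh(n^{1+\delta})$ time an alignment whose cost per unit of length is within $\varepsilon\Delta$ of the optimum (Theorem~\ref{thm:main}). In particular, we compute the average Fr\'echet distance to within $\varepsilon\Delta$. For DTW the costs need not be a metric, so squared and truncated distances are covered too.

The core of our algorithm uses no geometry. Consider any dynamic program with $N$ stages, polynomially many states per stage, known transitions and unknown transition costs in $[0,1]$. We show that its value can be estimated to within $\varepsilon N$ from the costs of $\Oh(N^\delta)$ randomly chosen stages (Theorem~\ref{thm:layers}). For example, the Hamming distance from a string to the set accepted by a given oblivious read-once branching program of polynomial width can be estimated with $\Oh(N^\delta)$ non-adaptive queries.

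Our error is additive. It gives a $(1+\varepsilon)$-approximation when the average distance is at least a constant fraction of $\Delta$, but not when it is much smaller. For general costs this cannot be avoided. Any multiplicative approximation would decide whether the discrete Fr\'echet distance is below a threshold, which needs $n^{2-o(1)}$ time under SETH~\cite{Bri14}. For metric costs we leave the multiplicative question open. Our hidden constants are very large, and we do not claim that the algorithm is practical.

\subsection{Related work}
\label{sec:related_work}

For CDTW in the plane, Maheshwari, Sack and Scheffer~\cite{MSS18} gave a $(1+\varepsilon)$-approximation in $\Oh(\zeta^4n^4/\varepsilon^2)$ time, where $\zeta$ is the largest ratio of two edge lengths. Buchin, Buchin, Swiadek and Wong showed that Euclidean CDTW cannot be computed exactly by algebraic operations~\cite{BBSW26a}, and gave a $5$-approximation in $\Oh(n^5)$ time under the $\mathcal L_1$ norm~\cite{BBSW26b}. For DTW, Agarwal et al.~\cite{AFPY16} gave subquadratic approximation schemes for restricted families of curves. Kuszmaul~\cite{Kus19} gave an $\Oh(n^{\alpha})$-approximation in $\tilde\Oh(n^{2-\alpha})$ time for inputs such as time series of polynomial aspect ratio. See~\cite{BGK26,Wan26} for recent work on small distances and on hardness of approximation. Approximation schemes for the edit distance were given by Mao and Rubinstein~\cite{MR26} and, in almost linear time, by OpenAI~\cite{OAI26}. Newman~\cite{New02} tested oblivious read-once branching programs of constant width with a constant number of queries. His bound is at least exponential in the width.

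Several of our tools come from elsewhere. Sampling the children in a tree of intervals is due to Andoni, Krauthgamer and Onak~\cite{AKO10}. Improving an estimate in rounds, each guided by the previous one, is central to the work of Saks and Seshadhri~\cite{SS17} on increasing subsequences. We claim no novelty for the general plan of combining these with online prediction, and we believe that the scheme of~\cite{OAI26} is also of this kind. Our predictor uses entropy projections~\cite{Csi75} on a flow polytope, as in~\cite{KWK10}, and it guesses the mistakes of an online learner, as in~\cite{BPS09}. Our random pivots are inspired by the shortcutting argument of Fineman~\cite{Fin18}. Our contribution is to make this plan work for paths with no geometric regularity. The main new steps are Lemmas~\ref{lem:descent}, \ref{lem:far} and~\ref{lem:game}.

\section{Preliminaries}
\label{sec:preliminaries}

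We work on a real RAM with rounding, and count the evaluation of one distance or cost as one step. Let $P$ and $Q$ be polygonal curves with $n$ vertices in total.

For DTW, each pair of a vertex of $P$ and a vertex of $Q$ has a cost $c(i,j)\in[0,\Delta]$, where $\Delta$ is given. An alignment is a sequence of index pairs that leads from the first pair to the last pair by steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the sum of the costs of its pairs, and $d_{DTW}(P,Q)$ is the least cost of an alignment.

For CDTW, the curves lie in a normed space and are parametrised by arc length, with lengths $p$ and $q$. Let $\Delta$ be an upper bound on the diameter of $P\cup Q$. One that is tight up to a factor of two can be found in linear time. The parameter space is $[0,p]\times[0,q]$, with height $h(x,y)=\|P(x)-Q(y)\|$. Following~\cite{Buc07,BNW22},
\[
d_{CDTW}(P,Q)=\inf_\gamma\int_0^{p+q}h(\gamma(z))\,dz,
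\]
where the alignment $\gamma$ is a monotone path from $(0,0)$ to $(p,q)$ of unit $\mathcal L_1$ speed.

\subsection{Lattice paths in the parameter space}

In the \emph{lattice problem} we are given a box $[0,n_1]\times[0,n_2]$ with integer sides. Its \emph{size} is $n_1+n_2$. Each step $(1,0)$, $(0,1)$ or $(1,1)$ between integer points has a \emph{gain} between zero and the $\mathcal L_1$ length of the step, which we can query. We want a corner-to-corner path of maximum total gain. The following routine reduction is proved in Appendix~\ref{apx:reduction}.

\begin{lemma}
\label{lem:reduction}
For $0<\varepsilon<1$, both DTW and CDTW reduce in $\Oh(n/\varepsilon)$ time to a lattice problem of size $\Oh(n/\varepsilon)$. A path whose gain is within $\varepsilon(n_1+n_2)$ of the maximum yields an alignment with additive error $\Oh(\varepsilon\Delta n)$ for DTW, and $\Oh(\varepsilon\Delta(p+q))$ for CDTW.
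\end{lemma}

\subsection{Layered graphs}

\begin{definition}[layered graph]
A layered graph with $N$ layers has its vertices in levels $0,\dots,N$. Layer $i$ consists of edges from level $i-1$ to level $i$. The width is the largest number of edges in a layer. A route is a path from level $0$ to level $N$.
\end{definition}

We delete vertices that lie on no route, so no level has more vertices than the width. We write $u\preceq u'$ if $u'$ is reachable from $u$. For a route $\pi$, let $\pi_i$ be its edge in layer $i$ and $\pi(z)$ its vertex in level $z$. A \emph{gain function} $g$ maps the edges to $[0,1]$. Gains of routes are always averaged:
\[
g(\pi)=\frac1N\sum_{i=1}^N g(\pi_i),\qquad \opt(g)=\max_\pi g(\pi).
\]
The graph is known to the algorithm. To \emph{read} a layer is to learn the gains of all its edges.

\section{Algorithm}
\label{sec:algorithm}

Our main task is to estimate $\opt(g)$ while reading few layers. We cut the layers into blocks, recursively, and keep a table for each node of the resulting tree. An exact table depends on the tables of all children. We would like to look at only a sample of the children, but a path that is optimised on a sample may be poor elsewhere.

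We therefore work in rounds. In round $t$, a node sees the tables of all its children from round $t-1$, and the tables of a sample of its children from round $t$. If it used only the former, information would be delayed by one round at each level of the tree, and in the end we would read everything. We can afford a small fraction of a round per level.

Each node makes two kinds of estimates. The \emph{near estimate} predicts a good path from earlier rounds and evaluates it on the sample. It causes little delay, except in a few bad rounds. This alone does not suffice, because the bad rounds of successive nodes can line up so that every level causes a full delay. The \emph{far estimate} lets a small fraction of the gain pass through the bad rounds. We prove that this small fraction is enough.

Section~\ref{sec:dp} sets up the dynamic program and Section~\ref{sec:propagation} gives the propagation step. Section~\ref{sec:time} bounds the running time and Section~\ref{sec:delay} bounds the delay. Section~\ref{sec:curves} returns to curves. Four lemmas are proved afterwards, in Section~\ref{sec:proofs}.

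\subsection{Dynamic program}
\label{sec:dp}

We will use the following construction twice, with different parameters. Take a layered graph of width $w$ with $b^d$ layers, where $b\ge8$, and an integer $K\ge4d^2$.

\begin{definition}[hierarchy]
A node of height $\ell$ is an interval $[z,z+b^\ell]$ of levels. The root is $[0,b^d]$, and the nodes of height $1$ are leaves. A node of height $\ell\ge2$ draws an offset $o\in\{0,\dots,b^{\ell-1}-1\}$ uniformly. Its cuts are the levels $z+o+ib^{\ell-1}$ for $i=2,\dots,b-3$. Its $b-5$ children are the intervals between consecutive cuts.

A state of a node is a pair $u\preceq u'$ of vertices in its first and last level. For each state and each cut we draw $K$ pivots, independently and uniformly, from the vertices $x$ of the cut with $u\preceq x\preceq u'$.
\end{definition}

The \emph{optimum} of a state $(u,u')$ is the largest average gain of a path from $u$ to $u'$. For each round $t$, a node $v$ has a table $A_v^t$ that maps its states to $[0,1]$ and is non-decreasing in $t$. We put $A_v^t=0$ for $t\le0$. In the base case $v$ is a leaf, and $A_v^t$ holds the exact optima for all $t\ge1$. A table is \emph{sound} if no entry exceeds the optimum of its state.

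\begin{definition}[skeleton]
Let $(u,u')$ be a state of an internal node. Its anchors are its pivots, together with $u$ as an extra anchor of the first cut and $u'$ as an extra anchor of the last cut. Its skeleton is a layered graph with $b$ layers, one for each child followed by five dummy layers. Any two anchors $x\preceq x'$ of different cuts are joined by a link, which is a private path with one edge for each child between the two cuts. A link is short if it joins pivots of consecutive cuts, and long otherwise. Each anchor of the last cut is followed by a path through the dummy layers.
\end{definition}

The skeleton has width at most $(K+1)^2b^2$, whatever $w$ is. We give it a gain function $a^t$ for each round $t$. Dummy edges have gain zero. A short link from $x$ to $x'$ over the child $v'$ has gain $A^t_{v'}(x,x')$. Each edge of a long link from $x$ to $x'$ over the children $v_1,\dots,v_j$ has gain
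\[
\max\ \frac1j\sum_{i=1}^jA^{t-1}_{v_i}(x_{i-1},x_i),
\]
where the maximum is over all vertices $x\preceq x_0\preceq\dots\preceq x_j\preceq x'$ in the respective cuts. Note that $a^t$ is non-decreasing in $t$ and is zero for $t\le0$. If the tables of the children are sound, then $\opt(a^t)$ is at most the optimum of $(u,u')$, because gains are non-negative.

In the propagation step we compute some estimates of $\opt(a^t)$. The entry $A_v^t(u,u')$ is the largest of these estimates and of $A_v^{t-1}(u,u')$, truncated at $1$. An estimate may use all of $a^{t'}$ for $t'<t$, but it may use $a^t$ only on a random sample of the layers of the skeleton. The sample is independent of all gains, and is shared by all states of $v$.

\begin{observation}
\label{obs:count}
If every sample has at most $k$ layers, then the table of the root in round $T$ can be computed by reading at most $b\cdot2^db^Tk^d$ layers.
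\end{observation}

\begin{proof}
If a node is needed up to round $t$, then at most $k$ of its children are needed up to round $t$, and the others up to round $t-1$. So a leaf is read only if the path to it leaves the sample fewer than $T$ times. There are at most $2^db^Tk^d$ such leaves, with $b$ layers each.
\end{proof}

We analyse the tables along a random path in the tree. Suppose that each node $v$ has been assigned a state, and each internal node a route $\pi^v$ in the skeleton of that state. The \emph{descent} starts at the root. At an internal node $v$ it picks a uniform layer $i$ of the skeleton. If $i$ is a dummy layer, the descent \emph{dies}. Otherwise it moves to a uniform child $v'$ among those spanned by the link of $\pi^v$ in layer $i$. We put $\sigma=1$ if this link is long, and $\sigma=0$ otherwise. Each child is chosen with probability $1/b$. We abbreviate the entry of the assigned state by $A_v^t$, and all entries count as zero once the descent has died.

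\begin{lemma}
\label{lem:descent}
For every route $\pi$ there is such an assignment, depending only on $\pi$ and the hierarchy, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The state of each leaf is joined by a path that agrees with $\pi$ outside the first and last layer of the leaf.
\item In each step of the descent, $a^t(\pi^v_i)\ge\E[A_{v'}^{t-\sigma}\mid i]$ for all $t$.
\item Let $F=12\ln w/\ln K+1$. Over the random hierarchy and descent, the sum of the values $\sigma$ has expectation at most $F$. It reaches $j\lceil2F\rceil$ with probability at most $2^{-j}$, for every integer $j\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Propagation step}
\label{sec:propagation}

Let the input have $N$ layers and width at most $N^c$. Fix $\varepsilon,\delta\in(0,1/4)$ and put $\eta=\varepsilon\delta/60$. Asymptotic notation may hide constants that depend on $c$, $\varepsilon$ and $\delta$. We assume that $N$ is large, as otherwise we read everything. Put
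\begin{gather*}
Z=\ln N,\qquad \Lambda=\ln Z,\qquad \xi=Z^{-2},\\
b=\lceil e^{\Lambda^{0.1}}\rceil,\qquad d=\lceil\Lambda^{0.9}/\delta\rceil,\qquad M=b^d.
\end{gather*}
Then $Z^{1/\delta}\le M\le e^{\Oh(\Lambda)}$. Let $D$ be the least integer with $M^D\ge N^2$. We subdivide each edge into $\lfloor M^D/N\rfloor$ edges of the same gain, and pad with fewer than $N$ layers of gain zero. The graph now has $M^D$ layers, and $\opt(g)$ has changed by at most $1/N$.

The \emph{main hierarchy} has the parameters $(M,D,M^{\lceil c/\eta\rceil})$ in place of $(b,d,K)$. Its skeletons have $M$ layers and width $e^{\Oh(\Lambda)}$, and Lemma~\ref{lem:descent} holds with $F\le6\eta D+1$. We run it for $T=\lceil\delta D\rceil$ rounds and return the largest entry of the root.

We describe the quality of both estimates by \emph{hazards} $\mu\in[0,\infty]$. A layer with hazard $\mu$ passes on a fraction $e^{-\mu}$ of its new gain. The first lemma gives the near estimate. Its point is that the bound in (ii) does not grow with the number of rounds.

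\begin{lemma}
\label{lem:near}
Consider a layered graph with $m$ layers and width at most $w$, where $w\ge2$, and a pair of gain functions $f_s\le g_s$ for each round $s$. Suppose that $m$, $w$ and the number of rounds are $e^{\Oh(\Lambda)}$. Let $\theta,\rho\in(0,1/2)$ with $m\ge\Lambda^2/\theta$. There is an algorithm that outputs a number $Y_s$ in each round $s$. It uses $f_s$, all earlier pairs, and $g_s$ on $k=\Oh(\Lambda^6\theta^{-3}\ln(1/\rho))$ uniformly random layers, and it takes $k^2e^{\Oh(\Lambda^4/\theta)}$ time.

For every route $\pi$ and every set $S$ of rounds, there are hazards $\mu_{s,i}\in\{0\}\cup[1,\infty]$ for $s\in S$ and all layers $i$, not depending on the samples, such that
\begin{enumerate}[label=(\roman*)]
\item in each round at most $\theta m$ hazards are infinite, and
\item the finite hazards of all rounds sum to $\Oh(m\ln w)$.
\end{enumerate}
With probability at least $1-\rho$, we have $Y_s\le\opt(g_s)$ for all $s$, and for all $\pi$, $S$ and $s\in S$,
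\begin{equation}
\label{eq:near}
Y_s\ge f_s(\pi)+\frac{1-3\eta}m\sum_{i=1}^me^{-\mu_{s,i}}\bigl(g_s(\pi_i)-f_s(\pi_i)\bigr)-2\xi.
\end{equation}
\end{lemma}

On a skeleton of the main hierarchy, the finite hazards of an average layer sum to $\Oh(\Lambda)$. The far estimate lowers this to $\Oh(\Lambda^{0.2})$. In exchange, it falls back to a fixed earlier round $t_0$ rather than to round $t-1$.

\begin{lemma}
\label{lem:far}
Consider a layered graph with $M$ layers and width $e^{\Oh(\Lambda)}$, gain functions $a^0\le\dots\le a^T$, and a round $t_0$. There is a randomised algorithm that outputs a number $V_t\in[0,1]$ with $\E V_t\le\opt(a^t)+\xi$ in each round $t>t_0$. It uses all earlier gain functions, and $a^t$ on at most $M^{3\delta}$ layers that are chosen independently of the graph and the gains. It takes $N^{o(1)}$ time.

For every route $\pi$ and every set $S$ of at most $\Lambda^2$ rounds after $t_0$, there are random hazards $(\mu_t)_{t\in S}$, jointly distributed with a uniform layer $i$, such that $\E\sum_{t\in S}\min(\mu_t,\Lambda)=\Oh(\Lambda^{0.2})$ and, for all $t\in S$,
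\begin{equation}
\label{eq:far}
\E V_t\ge\E\bigl[e^{-\mu_t}a^t(\pi_i)+(1-e^{-\mu_t})\,a^{t_0}(\pi_i)\bigr]-\Oh(d\xi).
\end{equation}
\end{lemma}

We can now give the propagation step of the main hierarchy. For each state, round $t$ makes the following estimates on the skeleton.
\begin{enumerate}
\item The \emph{near estimate} is $Y_t$ from Lemma~\ref{lem:near}, with $(f_t,g_t)=(a^{t-1},a^t)$, $\theta=Z^{-0.01}$ and $\rho=e^{-Z^2}$.
\item For each $0\le t_0<t$, the \emph{far estimate} is the mean of $\lceil Z^6\rceil$ independent copies of $V_t$ from Lemma~\ref{lem:far}, minus $2\xi$.
\end{enumerate}

Call an execution \emph{accurate} if every use of Lemma~\ref{lem:near} in step~1 succeeds and every mean in step~2 is within $\xi$ of its expectation, given the tables of the children. There are polynomially many nodes, states and rounds. So by Hoeffding's inequality and a union bound, for every hierarchy the execution is accurate with probability $1-o(1)$. In an accurate execution no estimate exceeds $\opt(a^t)$, and hence all tables are sound.

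\subsection{Running time analysis}
\label{sec:time}

\begin{lemma}
\label{lem:time}
The algorithm reads at most $N^{27\delta}$ layers, chosen non-adaptively. It runs in $\Oh(N^{c'})$ time, where $c'$ depends only on $c$.
\end{lemma}

\begin{proof}
In one round, a node samples at most $Z^3+T\lceil Z^6\rceil M^{3\delta}\le Z^8M^{3\delta}\le M^{11\delta}$ layers. By Observation~\ref{obs:count}, we read at most $M\cdot2^DM^TM^{11\delta D}\le M^{13\delta D}\le N^{27\delta}$ layers. There are at most $N^3$ nodes, with at most $N^{2c}$ states each. The gains of a skeleton are longest path lengths in an acyclic graph of size $N^{3c}$ at most, and the estimates take $N^{o(1)}$ time per state.
\end{proof}

\subsection{Bounding the delay}
\label{sec:delay}

We follow the descent and keep track of the round whose table we rely on. At each node we may choose which estimate to appeal to. This leads to a game for one player. Let $L=\lceil Z^{0.01}\rceil$ and $I=\{-4L,\dots,0\}$.

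\begin{definition}[token game]
A token starts at position $0$, and the game has $L$ steps. Before each step, the player learns a distribution of outcomes. It may depend on earlier outcomes, but not on the token.

An outcome contains a set $\Bad\subseteq I$, with $\E|\Bad|=\Oh(\Lambda)$. A position is exposed if it lies in $\Bad$ with probability more than $\Lambda^{-0.1}$. An outcome also contains a hazard $\mu(x_0,x)$ for each exposed $x$ and each integer $x_0<x$. For each $x_0$ we have $\E\sum_x\min(\mu(x_0,x),\Lambda)=\Oh(\Lambda^{0.2})$.

With the token at $x$, the player picks one of the following moves, and then the outcome is drawn.
\begin{itemize}
\item In a near move, the token stays if $x\in I\setminus\Bad$, and otherwise drops to $x-1$.
\item In a far move, which requires $x$ to be exposed, the player names a target $x_0<x$. By an independent coin flip, the token stays with probability $e^{-\mu(x_0,x)}$, and otherwise drops to $x_0$.
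\end{itemize}
Before and after any step, the player may lower the token at will.
\end{definition}

\begin{lemma}
\label{lem:game}
The player has a strategy under which the token drops by at most $3\eta L$ in total, in expectation.
\end{lemma}

With this lemma we obtain our result on layered graphs.

\begin{theorem}
\label{thm:layers}
Fix $c\ge1$ and $\varepsilon,\delta>0$. Given a layered graph with $N$ layers and width at most $N^c$, one can estimate $\opt(g)$ to within $\varepsilon$, with probability at least $2/3$, by reading $\Oh(N^\delta)$ non-adaptively chosen layers. The running time is $\Oh(N^{c'})$, where $c'$ depends only on $c$.
\end{theorem}

\begin{proof}
The bounds on layers and time follow from Lemma~\ref{lem:time} after rescaling $\delta$. In an accurate execution the output is at most $\opt(g)$. For a lower bound, let $\pi$ be an optimal route. Fix a hierarchy, an accurate execution, and the assignment of Lemma~\ref{lem:descent}.

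Consider a step of the descent from $v$ to $v'$ through layer $i$. Let $\kappa$ be an independent coin that is $1$ with probability $3\eta$ and $0$ otherwise. Apply Lemma~\ref{lem:near} to $\pi^v$ and the set of all rounds, and call round $t$ \emph{bad} if $\mu_{t,i}>0$. Among any $|I|$ rounds, the expected number of bad ones is $\Oh(\Lambda)+\theta|I|=\Oh(\Lambda)$. Inequality~\eqref{eq:near}, monotonicity in $t$, and Lemma~\ref{lem:descent}(ii) give
\begin{equation}
\label{eq:step}
A_v^t\ge\E\bigl[A_{v'}^{t'-\sigma-\kappa}\bigr]-\Oh(d\xi),
\end{equation}
where $t'=t-1$ if $t$ is bad, and $t'=t$ otherwise.

Among any $|I|$ rounds, only $\Oh(\Lambda^{1.1})\le\Lambda^2$ are bad with probability more than $\Lambda^{-0.1}$. For each $t_0$, apply Lemma~\ref{lem:far} to $\pi^v$ and to those of these rounds that come after $t_0$. We draw its hazards conditionally on the layer $i$. By~\eqref{eq:far}, inequality~\eqref{eq:step} then also holds if $t'=t$ with probability $e^{-\mu_t}$, and $t'=t_0$ otherwise. A target $t_0<0$ is treated like $t_0=0$. For rounds $t\le0$, and after the descent has died, \eqref{eq:step} is trivial and we declare no round bad.

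Hence any $L$ consecutive steps of the descent form a token game. If the game begins in round $t_1$, then position $x$ stands for the round $t_1+x$ minus the sum of $\sigma+\kappa$ over the steps played so far. Lowering the token preserves~\eqref{eq:step}, as the tables are monotone.

We start at the root in round $T$ and play one game after another, using Lemma~\ref{lem:game}. In the fewer than $L$ remaining steps we make near moves. Let $X$ be the total number of rounds lost. Averaging also over the hierarchy, and using only near moves if the execution is not accurate, we get
\[
\E X\le F+3\eta D+3\eta D+L+o(D)\le13\eta D.
\]
If $X<T$ and the descent reaches a leaf, the entry there is exact. Every layer in a leaf is equally likely to be reached. The leaves cover all but a $5D/M$ fraction of the layers. So by Lemma~\ref{lem:descent}(i), the expected optimum of the final state is at least $g(\pi)-7D/M$. Chaining~\eqref{eq:step} shows that the output falls short of $\opt(g)$, in expectation, by at most
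\[
\Pr[X\ge T]+7D/M+\Oh(Dd\xi)+o(1)\le13\eta/\delta+o(1)\le\varepsilon/4.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{From layered graphs to curves}
\label{sec:curves}

Theorem~\ref{thm:layers} takes polynomial time, so we apply it to a coarse grid and recurse. The coarse grid must keep long thin boxes, because these contain the steep parts of the alignment.

\begin{lemma}
\label{lem:lattice}
Fix $\varepsilon,\delta>0$. In a lattice problem of size $n$, a path whose gain is within $\varepsilon n$ of the maximum can be found with high probability in $\Oh(n^{1+\delta})$ time.
\end{lemma}

\begin{proof}
Let $m=\lceil n^\delta\rceil$, and let $r$ be a large integer constant. The constants in our error bounds do not depend on $r$. We first estimate the maximum gain of a box with sides $n_1\ge n_2$.

\emph{Thin boxes.} Suppose that $n_2<m$. If $n_1<rm$, we solve the box exactly. Otherwise we cut its long side into $rm$ almost equal intervals. For each interval and each of the $n_2+1$ lattice lines in the long direction, we estimate the mean gain to within $1/r$ from $\Oh(r^2\log n)$ samples. A path stays on one line in all but $m$ of the intervals, and the steps that change the line gain at most $2n_2$. So the best monotone choice of one line per interval gives the maximum up to $\Oh(n_1/r)$. This takes $\Oh(m^3)$ time.

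\emph{Other boxes.} Suppose that $n_2\ge m$. We cut both sides into $m$ almost equal integer intervals. This gives $m^2$ cells, each of size at most $\lambda=2(n_1+n_2)/m$. A box made of cells is \emph{admissible} if it is of one of two types.
\begin{enumerate}[label=(\Alph*)]
\item It spans at most $r$ cells in each direction.
\item It is one cell wide and extends from grid line $i2^j$ to grid line $i'2^j$, for integers with $0<i'-i\le r$ and $j\ge0$. If $n_1\ge rn_2$, it must run parallel to the long side.
\end{enumerate}
A \emph{chain} is a sequence of boxes, each of which lies above and to the right of the previous one, possibly touching it. The maxima of the boxes in a chain sum to at most the maximum of the whole box. We claim that some chain of admissible boxes loses only $\Oh((n_1+n_2)/r)$.

An optimal path is covered by a staircase of $2m-1$ cells. Split the staircase into groups of $r$ consecutive cells. In each group, delete the first and the last cell at which the staircase turns. The bounding boxes of the remaining pieces form a chain, and each piece has at most $r$ cells or is straight. We trim a straight piece of $\ell>r$ cells so that it ends at multiples of $2^j$, where $\ell/r\le2^j<2\ell/r$. Altogether we have removed $\Oh(m/r)$ cells, each of which carries gain at most $\lambda$. If $n_1\ge rn_2$, we also discard the trimmed pieces that run parallel to the short side. There are at most $2m/r$ of them, so their total size is at most $n_2+4n_1/r\le5n_1/r$. This proves the claim.

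Now build a layered graph with $2m$ layers, in which the grid point $(i,j)$ lies in level $i+j$. Neighbouring grid points are joined by edges of gain zero. An admissible box that spans $k$ layers contributes a private path of $k$ edges between its corners. Each of these edges has gain $e/(k\lambda)$, where $e$ is the recursive estimate for the box, truncated to lie between zero and its size. A layer meets $\Oh(m\log m)$ admissible boxes, and the shorter side of each is at most $2rn_2/m$. We apply Theorem~\ref{thm:layers} with $c=2$ and error $1/r$, take the median of $\Oh(\log n)$ runs, and multiply by $2m\lambda$. A recursive estimate is computed when it is first read, and then stored.

\emph{Analysis.} An admissible box has at most a $2/m$ fraction of the area, so the recursion has depth at most $3/\delta$. Each level adds an error of $\Oh(1/r)$ times the size. With high probability, the total error is therefore $\Oh((n_1+n_2)/(r\delta))$. From one level to the next, the sum of the shorter sides of the visited boxes grows by a factor $\Oh(m^\delta\log^2n)$. So we visit $\Oh((n_2+1)n^{4\delta})$ boxes and spend $\Oh(m^{C})$ time on each, for an absolute constant $C$.

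To find a path, we estimate all admissible boxes, pick the best chain, and recurse into its boxes. Thin boxes are solved exactly in $\Oh(mn_1)$ time. On each level, the sizes of the chosen boxes sum to at most $n$. The path therefore loses $\Oh(n/(r\delta^2))$, and we take $\Oh(n^{1+C'\delta})$ time for an absolute constant $C'$. It remains to rescale $\delta$ and to choose $r$ large enough.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:lattice} give our main result.

\begin{theorem}
\label{thm:main}
Fix $\varepsilon,\delta>0$. For polygonal curves $P$ and $Q$ with $n$ vertices in total, one can compute with high probability in $\Oh(n^{1+\delta})$ time
\begin{enumerate}[label=(\roman*)]
\item a continuous alignment of cost at most $d_{CDTW}(P,Q)+\varepsilon\Delta(p+q)$, in any normed space, and
\item a discrete alignment of cost at most $d_{DTW}(P,Q)+\varepsilon\Delta n$, for any costs in $[0,\Delta]$.
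\end{enumerate}
\end{theorem}

\section{Proofs of Lemmas~\ref{lem:descent}, \ref{lem:near}, \ref{lem:far} and~\ref{lem:game}}
\label{sec:proofs}

\subsection{Pivots}

The idea is that the set of vertices through which $\pi$ can make a detour cannot grow much at many scales. At the other scales, a random pivot is likely to need only a short detour.

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
For a level $z$ and an integer $j\ge0$, let $B(z,j)$ be the set of vertices $x$ in level $z$ with $\pi(z-b^j)\preceq x\preceq\pi(z+b^j)$. Here levels are clipped to $[0,b^d]$. This set contains $\pi(z)$, grows with $j$, and has at most $w$ elements.

We assign states from the top down, such that a node $[z,z']$ of height $\ell$ has its state in $B(z,\ell-1)\times B(z',\ell-1)$. The root gets the endpoints of $\pi$. Let $y$ be a cut of an internal node $v$ of height $\ell$. It has distance at least $2b^{\ell-1}$ from both ends of $v$. So the set from which its pivots are drawn contains $B(y,\ell-2)$, and is contained in $B(y,\ell+1)$.

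If some pivot lies in $B(y,\ell-2)$, we select the first such pivot. Otherwise the cut \emph{fails}, and we select $\pi(y)$. Consecutive selected vertices are connected by way of $\pi$, and they become the states of the children. The route $\pi^v$ consists of the links between consecutive selected pivots. It starts at the extra anchor if the first cut fails, and likewise at the end. Properties (i) and (ii) now follow from the definitions. A child lies under a long link only if one of its two cuts fails.

For (iii), call a pair $(y,\ell)$ \emph{steep} if $|B(y,\ell+1)|>\sqrt K\,|B(y,\ell-2)|$. The logarithms of these ratios telescope, so each $y$ is steep for at most $6\ln w/\ln K$ heights. A cut that is not steep fails with probability at most $(1-K^{-1/2})^K\le e^{-2d}$.

Suppose that the descent has just reached a node of height $\ell_0$. Fix a level $y$ in its interior and a height $2\le\ell\le\ell_0$. The descent visits a node of height $\ell$ with $y$ in its interior with probability at most $b^{\ell-\ell_0}$. Given this, the random offset makes the next node start at $y$ with probability at most $b^{-\ell}$, and the same holds for ending at $y$. We sum over the fewer than $b^{\ell_0}$ levels $y$ and over all heights. The expected sum of the remaining values $\sigma$ is at most $12\ln w/\ln K+2de^{-2d}\le F$. This holds whatever happened earlier. So by Markov's inequality, each further increase by $\lceil2F\rceil$ has conditional probability at most $1/2$.
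\end{proof}

\subsection{The near estimate}

We first describe a learner that is corrected by a teacher who knows $\pi$. It needs so few corrections that the algorithm can try all of them.

\begin{proof}[Proof of Lemma~\ref{lem:near}]
A \emph{flow} $x$ is a convex combination of indicator vectors of routes. Write $f(x)=\frac1m\sum_ex_ef(e)$ for a gain function $f$, and $x(E)=\frac1m\sum_{e\in E}x_e$ for an edge set $E$. Let $\Phi(x)=\frac1m\sum_ex_e\ln x_e$, which lies in $[-\ln w,0]$. Let $\phi(\alpha,\beta)=\alpha\ln(\alpha/\beta)-\alpha+\beta\ge0$.

Suppose that $x$ minimises $\Phi$ over a polytope of flows that contains $y$. The Pythagorean inequality for entropy projections~\cite{Csi75} states that $\Phi(y)-\Phi(x)\ge\frac1m\sum_e\phi(y_e,x_e)$. By the log-sum inequality, for disjoint edge sets $E_j$ we get
\begin{equation}
\label{eq:pyth}
\Phi(y)-\Phi(x)\ge\sum_j\phi\bigl(y(E_j),x(E_j)\bigr).
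\end{equation}

\emph{The learner.} Fix $\pi$ and $S$. Let $J=\Oh(\Lambda)$ be the least integer with $(1-\eta)^J\le\xi$, and let $\tau=\eta\theta/(2J)$. Note that $\tau m\ge1$. The learner keeps a polytope $C$ that contains $\pi$, initially the polytope of all flows. In a round $s\in S$ it proceeds as follows.

Let $\alpha_s$ be $f_s(\pi)$ rounded down to a multiple of $\xi$. The learner picks the flow $x^s$ that minimises $\Phi$ over $C'=\{x\in C:f_s(x)\ge\alpha_s\}$.

Then it sees $g_s$. For $j=1,\dots,J$, \emph{class} $j$ consists of the edges on which $g_s-f_s$ lies in the interval $((1-\eta)^j,(1-\eta)^{j-1}]$. Let $\beta_j$ be the fraction of layers in which $\pi$ uses class $j$. Let $E_j$ be class $j$ without the $\lceil\tau m\rceil$ layers in which $x^s$ sends the most flow through this class, and let $\nu_j=x^s(E_j)$. The class is \emph{small} if $\beta_j<\theta/J$. It is a \emph{mistake} if it is not small and $\nu_j<(1-2\eta)\beta_j$. If there is no mistake, $C$ is left unchanged. Otherwise $C$ becomes
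\[
\{x\in C':x(E_j)\ge(1-\eta)\beta_j\text{ for every mistake }j\}.
\]
This still contains $\pi$, because $\lceil\tau m\rceil\le\eta\beta_jm$ for a class that is not small.

\emph{The hazards.} We put $\mu_{s,i}=\infty$ if $\pi_i$ is in a small class, $\mu_{s,i}=1+\ln(\beta_j/\nu_j)$ if it is in a mistake $j$, and $\mu_{s,i}=0$ otherwise. Property (i) is immediate. For a mistake $j$, the ratio $(1-\eta)\beta_j/\nu_j$ is at least $1+\eta$, and so
\[
\phi\bigl((1-\eta)\beta_j,\nu_j\bigr)=\Omega\bigl(\beta_j(1+\ln(\beta_j/\nu_j))\bigr).
\]
The function $\phi(\cdot,\nu_j)$ increases beyond $\nu_j$. So by~\eqref{eq:pyth}, a round with mistakes raises $\min_C\Phi$ by at least the sum of these terms. The total rise is at most $\ln w$. This proves (ii), and it shows that only $\Oh(\Lambda^2/\theta)$ rounds have mistakes.

For a flow $x$, let $y_i$ be the sum of $x_e(g_s(e)-f_s(e))$ over layer $i$. Let $W(x)$ be $1/m$ times the sum of the $y_i$ without the $\lceil\tau m\rceil$ largest. Whichever layers are left out, class $j$ keeps a flow of at least $\nu_j$. Edges in no class have $g_s-f_s\le\xi$. Therefore
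\begin{equation}
\label{eq:trim}
W(x^s)\ge\sum_j(1-\eta)^j\nu_j\ge\frac{1-3\eta}m\sum_ie^{-\mu_{s,i}}\bigl(g_s(\pi_i)-f_s(\pi_i)\bigr)-\xi.
\end{equation}

\emph{The algorithm.} Given $f_s$ and the earlier pairs, the flow $x^s$ is determined by a short transcript. It consists of $\alpha_s$ and, for each earlier round $s'$ with mistakes, of $s'$, $\alpha_{s'}$, the mistakes $j$ and their values $\beta_j$. This takes $\Oh(\Lambda^4/\theta)$ bits. We enumerate all transcripts and keep the flows of those whose polytopes are non-empty. The resulting family does not depend on the samples, and it contains $x^s$ for every $\pi$ and $S$.

For a flow $x$ in the family, let $G(z)$ be the fraction of layers with $y_i>z$, and let $\hat G(z)$ be this fraction in the sample. We output the maximum $Y_s$, over the family, of
\[
f_s(x)+\int_0^1\max\bigl(\hat G(z)-\tau/2,\,0\bigr)\,dz.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} gives $\sup_z|\hat G(z)-G(z)|\le\tau/2$, except with probability $2e^{-k\tau^2/2}$. By our choice of $k$, this holds for all flows and rounds with probability at least $1-\rho$. The integral is then at most $\int_0^1G=g_s(x)-f_s(x)$, so $Y_s\le\opt(g_s)$. It is also at least $\int_0^1\max(G-\tau,0)\ge W(x)$. Together with~\eqref{eq:trim} and $f_s(x^s)\ge f_s(\pi)-\xi$, this gives~\eqref{eq:near}.

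Finally, we compute the minimisers by the ellipsoid method, to polynomially many bits in $m$ and $w$, and we define the sets $E_j$ from the computed flows. Inequality~\eqref{eq:pyth} with $y=\pi$ shows that $\nu_j\ge w^{-\Oh(m)}$ for every class that is not small. So the numerical error changes these values by a factor $1+o(1)$, which affects only the constant in (ii).
\end{proof}

\subsection{The far estimate}

We run the dynamic program once more, inside the skeleton, and split each round $t$ into $R$ inner rounds. All inner rounds share one budget of hazards, so a random inner round receives only a $2/R$ share of it.

\begin{proof}[Proof of Lemma~\ref{lem:far}]
\emph{The algorithm.} We first build the known gains $a^{t_0}$ into the graph. Add to each vertex a counter in $\{0,\dots,\lfloor M/\xi\rfloor\}$ that starts at zero, and that an edge $e$ increases by $\lfloor a^{t_0}(e)/\xi\rfloor$. The new graph has the same routes and width $e^{\Oh(\Lambda)}$. The last vertex of a route now determines its gain under $a^{t_0}$ to within $\xi$.

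On this graph we build the \emph{inner hierarchy}, with parameters $b$, $d$ and $K=\lceil e^{\Lambda^{0.2}}\rceil$. Its skeletons have width $e^{\Oh(\Lambda^{0.2})}$, and Lemma~\ref{lem:descent} holds with $F=\Oh(\Lambda^{0.8})$. Let $R=2\lceil\delta d\rceil$. For each $t>t_0$ we run the dynamic program of Section~\ref{sec:dp} for $R$ rounds, with the gain function $a^t-a^{t_0}$. Denote its tables by $A_v^{t,r}$ and its skeleton gains by $a^{t,r}$.

The hierarchy is the same for all $t$. Moreover, each state uses a single instance of Lemma~\ref{lem:near} for all its estimates. The rounds of this instance are the pairs $(t,r)$ in lexicographic order, with gain functions $(a^{t,r-1},a^{t,r})$, and with $\theta=\Lambda^{-5}$ and $\rho=e^{-\Lambda^2}$. We let $V_t$ be the maximum, over the states of the root, of the entry in round $(t,R)$ plus $\xi/M$ times the final counter, truncated at $1$.

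The tables for $t'<t$ can be computed in full, since $a^{t'}$ is known. Each sample has $k=\Lambda^{\Oh(1)}$ layers, so $k^d=M^{o(1)}$. By Observation~\ref{obs:count}, we read $a^t$ on at most $b\cdot2^db^Rk^d\le M^{3\delta}$ layers. The time is $\exp(\Lambda^{\Oh(1)})=N^{o(1)}$. All instances of Lemma~\ref{lem:near} succeed with probability at least $1-\xi$. In that case the tables are sound and $V_t\le\opt(a^t)$. Hence $\E V_t\le\opt(a^t)+\xi$.

\emph{The hazards.} Fix $\pi$ and $S$. Draw an execution and take the assignment of Lemma~\ref{lem:descent}. At each internal node $v$, apply Lemma~\ref{lem:near} to $\pi^v$ and the set $S\times\{1,\dots,R\}$. Run the descent, and in each step toss an independent coin $\kappa$ that is $1$ with probability $3\eta$. Start with a uniform $r\in\{R/2+1,\dots,R\}$, and decrease $r$ by $\sigma+\kappa$ after each step.

If the descent reaches a leaf, let $i$ be a uniform layer of that leaf. If it dies, let $i$ be a uniform layer among those in no leaf. Then $i$ is uniform among all $M$ layers. Call the descent \emph{void} if it dies, if $i$ is the first or last layer of its leaf, or if the sum of all $\sigma+\kappa$ reaches $R/2$. If it is void, we put $\mu_t=\infty$. Otherwise $\mu_t$ is the sum, over the steps, of the hazard of the chosen skeleton layer in the current round $(t,r)$.

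Suppose that all instances of Lemma~\ref{lem:near} succeed. Let $\mu$ be the hazard of a single step. Inequality~\eqref{eq:near} and Lemma~\ref{lem:descent}(ii) give
\[
A_v^{t,r}\ge\E\bigl[e^{-\mu}A_{v'}^{t,r-\sigma-\kappa}\bigr]-2\xi.
\]
We chain this inequality and use Lemma~\ref{lem:descent}(i) at the leaves. The entry of the root in round $(t,R)$ is at least $\E[e^{-\mu_t}(a^t(\pi_i)-a^{t_0}(\pi_i))]-2d\xi$. The counter adds at least $a^{t_0}(\pi)-\xi$. Averaging over the executions gives~\eqref{eq:far}.

It remains to bound the hazards. The first two causes of a void descent have probability $\Oh(d/b)$. The values $\sigma$ sum to $R/4$ or more with probability $2^{-\Omega(\Lambda^{0.1})}$, by Lemma~\ref{lem:descent}(iii). The coins $\kappa$ do so with probability $e^{-\Omega(d)}$, by a Chernoff bound. For a fixed $t$, some step has an infinite hazard with probability at most $d\theta$. So $\Pr[\mu_t=\infty]=\Oh(\Lambda^{-4})$, and infinite hazards contribute $o(1)$ to $\E\sum_{t\in S}\min(\mu_t,\Lambda)$.

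For the finite hazards, consider one step of the descent. The starting value of $r$ is independent of the execution, the descent and the coins. So given these, the current $r$ takes any one value with probability at most $2/R$. By Lemma~\ref{lem:near}(ii), the finite hazards of this step, summed over $t\in S$, have expectation $\Oh(\Lambda^{0.2}/R)$. There are fewer than $d=\Oh(R)$ steps.
\end{proof}

\subsection{The token game}

The player tries to keep the token where it is. If the hazards at some position are small in total, the token has a fair chance of staying there for good. We use far moves with the target $x-1$ where exposed positions are sparse. Where they are dense, we use one distant target for a whole block of positions, so that they share one budget.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Let $H=\Lambda/1000$, so that $e^H\le L^{0.1}$. The outcomes do not depend on the token, so we may condition on them and use the following principle.
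\begin{quote}
$(*)$ Suppose that the token tries a fixed sequence of places, and that it moves on only when it fails a coin flip at its present place. Suppose that the hazards of all these places, each capped at $\Lambda$, sum to $\Sigma$. At most $\Sigma/H$ places have a total of $H$ or more. Every other place keeps the token with probability at least $e^{-H}$. So the number of failures is stochastically at most $\Sigma/H$ plus a geometric variable of mean $e^H$.
\end{quote}

\emph{Lanes.} We first absorb the drops at positions that are not exposed. Split the steps into groups of $G=\lceil20/\eta\rceil$ steps, numbered $g=0,1,\dots$. For each integer $y\in[-3L,0]$, \emph{lane} $y$ has the position $y-20g-j$ during group $g$. Here $j\le20$ is a counter of the lane, which is reset to zero when a group starts. All these positions lie in $I$, and at most $21$ lanes share a position.

A lane is \emph{pushed} in a step if its position is in $\Bad$ but is not exposed. A push increases $j$ if $j<20$, and is an \emph{overflow} otherwise. A token on a lane makes a far move if its position is exposed, and a near move if not. We lower it together with the lane when a group starts. So it leaves the lane only by an overflow or by a failed far move.

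Lanes that have not yet been pushed in a group have distinct positions. So in expectation $\Oh(G\Lambda)$ lanes are pushed during a group. After its first push, a lane gets $20$ more with probability at most $(G\Lambda^{-0.1})^{20}$. Hence there are $\Oh(1/\Lambda)$ overflows per group in expectation. From now on all hazards are capped at $\Lambda$, and an overflow counts as a hazard of $\Lambda$. Overflows then contribute $\Oh(L)$ in total, in expectation.

\emph{Short hazards.} In each step, the \emph{short hazard} of a lane is $\mu(x-1,x)$ if its position $x$ is exposed, $\Lambda$ if it overflows, and zero otherwise. There are $\Oh(\Lambda^{1.1})$ exposed positions, and each has expected hazard $\Oh(\Lambda^{0.2})$. So the short hazards of all lanes and steps have expected sum $\Oh(L\Lambda^{1.3})$. This is too much for $(*)$, which is why we need a second scale.

Let $U=\lceil\sqrt L\rceil$ and $U'=\lfloor\eta U\rfloor$. Split the steps into \emph{epochs} of $U$ steps, and the lanes into \emph{blocks} of $U$ lanes. A block is \emph{hot} in a step if the short hazards in this block and the block below, over the earlier steps of the epoch, sum to more than $U\Lambda^{0.9}$. In expectation, $\Oh(L\Lambda^{0.4}/U)$ pairs of a block and an epoch become hot. So there are $\Oh(L\Lambda^{0.4})$ hot pairs of a block and a step.

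\emph{The strategy.} The token starts each epoch on some lane $y$, its \emph{home}. The first home is uniform among the top $4U$ lanes.
\begin{enumerate}
\item While the block of $y$ is not hot, far moves have the target $x-1$. Whenever the token leaves its lane, we lower it onto the lane that is $21$ below.
\item When the block becomes hot, or the epoch ends, we lower the token onto lane $y-U'$.
\item While the block is hot, far moves have the target $y_0-20g-21$, where $y_0$ is the lowest lane of the block below. If the token leaves its lane, we call this a \emph{fall}, and we make near moves for the rest of the epoch.
\end{enumerate}
The next home is $y-U'$ if there was no fall, and $y-U'-4U$ if there was one. We can reach the latter by lowering the token, since a fall and the near moves after it end at a position of at least $y-3U-20g-21$, where $g$ is the group of the fall. We \emph{give up}, and make only near moves from then on, if phase~1 descends by more than $U'-20$ lanes, or if there have been more than $L/(4U)$ falls. Until then, all lanes that we use lie in $[-3L,0]$.

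\emph{Phase 1.} Leaving aside its last step, phase~1 meets short hazards of total at most $U\Lambda^{0.9}$. By $(*)$, it descends by at most $21(U\Lambda^{0.9}/H+L^{0.2}+2)=o(U)$ lanes, except with probability $e^{-L^{0.1}}$. So we give up for the first reason with probability $o(1)$.

\emph{Phase 3.} For a step and a lane $y$ in a hot block, let the \emph{long hazard} of $y$ be the hazard that phase~3 would meet on lane $y-U'$, counting overflows as before. All lanes $y$ of a block use the same target, and it is known before the step whether the block is hot. So apart from overflows, a hot block contributes $\Oh(\Lambda^{0.2})$ per step in expectation. All long hazards together therefore have expected sum $\Oh(L\Lambda^{0.6})$.

Let \emph{track} $z$ be the sequence of homes $z,z-U',z-2U',\dots$ in successive epochs. Each long hazard belongs to one track. The token stays on its track until it falls, and then it moves from track $z$ to track $z-4U$. Since the first home is uniform, each track lies in this sequence of tracks with probability at most $1/(4U)$. By $(*)$, the expected number of falls, multiplied by $4U$, is at most
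\[
\Oh(L\Lambda^{0.6})/H+4Ue^H=o(L).
\]
In particular, we give up for the second reason with probability $o(1)$.

Altogether, the groups lower the token by at most $\eta L+o(L)$, and so do the epochs. Falls and giving up contribute $o(L)$ in expectation. The total is at most $3\eta L$.
\end{proof}

\section{Conclusion}

We showed that DTW and CDTW can be approximated in almost linear time, to within an arbitrarily small fraction of the diameter per unit of length. The reason is general: the value of a dynamic program with polynomial width and bounded costs can be estimated from $\Oh(N^\delta)$ of its stages. The main open problem is a multiplicative $(1+\varepsilon)$-approximation in almost linear time for metric costs. This requires handling curves whose average distance is polynomially smaller than their diameter, whereas our analysis treats $\varepsilon$ as a constant. It would also be interesting to determine the exact number of layers needed in Theorem~\ref{thm:layers}, and to find an algorithm with constants small enough for practice.

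\appendix

\section{Proof of Lemma~\ref{lem:reduction}}
\label{apx:reduction}

\begin{proof}
For DTW we take the lattice of index pairs. A step of $\mathcal L_1$ length $\ell$ into the pair $(i,j)$ gets the gain $\ell-c(i,j)/\Delta$. A path of gain $\Gamma$ is then an alignment of cost $c(1,1)+\Delta(n_1+n_2-\Gamma)$, and the claim follows.

For CDTW let $u=\varepsilon(p+q)/n$. Every edge has length at most $\Delta$, so $u\le\varepsilon\Delta$. Put $n_1=\lfloor p/u\rfloor$ and $n_2=\lfloor q/u\rfloor$, and compute the points $P(iu)$ and $Q(ju)$. An axis-parallel step into $(i,j)$ gets the gain $1-h(iu,ju)/\Delta$. Diagonal steps get gain zero, so we may replace each of them by two axis-parallel steps.

The height $h$ is $1$-Lipschitz in the $\mathcal L_1$ norm. Scale a lattice path of gain $\Gamma$ by $u$, and extend it to $(p,q)$. The cost of this alignment differs from $u\Delta(n_1+n_2-\Gamma)$ by at most $u(p+q)+2u\Delta$.

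Conversely, let $\gamma$ be an alignment. The points $\lfloor\gamma(z)/u\rfloor$ trace a lattice path, where we split a simultaneous increase of both coordinates into two steps. After scaling by $u$, the point reached by step $k$ is within $5u$ of $\gamma(z)$ for all $z\in[(k-1)u,ku]$. If this path has gain $\Gamma$, then $\gamma$ costs at least $u\Delta(n_1+n_2-\Gamma)-5u(p+q)$.

These errors are all $\Oh(\varepsilon\Delta(p+q))$, and so is $u\Delta\cdot\varepsilon(n_1+n_2)$.
\end{proof}

\end{document}
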